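\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\title{The Complete List of Integrable Multilevel Dicke Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model of $N$ sources with $n$ levels interacting with $n-1$ modes of radiation is considered for arbitrary coupling constants and detunings. All values of these parameters are found for which a complete set of commuting operators exists at any overall strength of the interaction. No bound on the degree of the operators is assumed. For $n\geq3$ and nonzero couplings, the equality of their moduli, known to be sufficient in the model of Inozemtsev and Inozemtseva, is proved to be necessary. There is exactly one other family, with couplings $g$ and $2g$, and its quantum integral of motion is given explicitly.

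\medskip\noindent
{\it Key words:} integrability; Dicke model; Gaudin models; Stokes matrices

\noindent
{\it Mathematics Subject Classification:} 81R12; 81V80; 37J30
\end{abstract}

\section{Introduction}

The resonant exchange of quanta between atoms and a cavity field is usually described in the rotating wave approximation. One two-level atom and one mode then give the Jaynes--Cummings model \cite{JC}, and many such atoms give the Dicke, or Tavis--Cummings, model \cite{Dicke,TC}. Gaudin \cite{Gaudin} showed that the latter stays integrable when the atoms have different frequencies, provided that all of them are coupled to the field with the same strength. In a real cavity, however, the coupling depends both on the position of the atom and on the transition.

Inozemtsev and Inozemtseva \cite{II} considered $N$ sources with $n$ levels, in which the mode $\alpha$ connects the level $\alpha$ with the level $n$,
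\begin{gather}
H^{(N,n)}=\sum_{\alpha=1}^{n-1}\omega_\alpha N_\alpha+\sum_{k=1}^N\Delta_kR^k_{nn}+V,\label{HII}\\
V=\sum_{\alpha=1}^{n-1}\sum_{k=1}^N g^k_\alpha\big(b_\alpha R^k_{n\alpha}+b^+_\alpha R^k_{\alpha n}\big),\qquad
N_\alpha=b^+_\alpha b_\alpha-\sum_{k=1}^NR^k_{\alpha\alpha}.\nonumber
\end{gather}
Here $[b_\alpha,b^+_\beta]=\delta_{\alpha\beta}$, and $R^k_{ij}$ are the generators of the $k$th copy of $\mathfrak{gl}_n$. They asked what happens for $N\geq2$, $n\geq3$ and arbitrary $g^k_\alpha$, and constructed $N-1$ nontrivial integrals for couplings of equal modulus. Skrypnyk later included this case in a large class of models with Lax matrices and diagonalised them by the nested Bethe ansatz \cite{Sk1,Sk2}. These results give sufficient conditions of integrability. To our knowledge, necessary conditions have not been established.

The answer is not obvious even for $n=2$. The model with equal detunings and arbitrary couplings was conjectured to be integrable in \cite{Tang}, and this was confirmed for states with two excitations in \cite{WPC}. There is also a hint from classical wave theory. For wave triads sharing one wave, the Painlev\'e analysis of Menyuk, Chen and Lee \cite{MCL} singles out the coupling ratio $2$ besides the ratio $1$, and Verheest \cite{Ver} found the additional classical integral for this ratio (see the review \cite{BK}).

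In this paper we answer the question of \cite{II} for all $N$ and $n$, allowing also vanishing couplings and arbitrary level energies.

\section{The general model and the conditions of integrability}

Let us replace \eqref{HII} by the Hamiltonian
\begin{gather}\label{H}
H=H_0+V,\qquad H_0=\sum_{\alpha=1}^{n-1}\omega_\alpha b^+_\alpha b_\alpha+\sum_{k=1}^N\sum_{i=1}^n\varepsilon^k_iR^k_{ii}.
\end{gather}
It commutes with all $N_\alpha$ and with $T^k=\sum_iR^k_{ii}$. In terms of the detunings $\Delta^k_\alpha=\varepsilon^k_n-\varepsilon^k_\alpha-\omega_\alpha$,
\begin{gather}\label{Hred}
H=\sum_\alpha\omega_\alpha N_\alpha+\sum_k\varepsilon^k_nT^k-\sum_{k,\alpha}\Delta^k_\alpha R^k_{\alpha\alpha}+V,
\end{gather}
so only the couplings and the detunings matter. The model \eqref{HII} is the case $\Delta^k_\alpha=\Delta_k$. The sign of each $g^k_\alpha$ can be absorbed in the phase of the level $\alpha$ of the source $k$, and we take $g^k_\alpha\geq0$ from now on.

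For single atoms $H$ splits into finite matrices, so the mere number of operators commuting with it says nothing. As in \cite{II}, we require the commutation to hold in any representation. Equivalently, each source may be an ensemble of any number of identical atoms. The integrals are thus elements of the algebra $\mathcal A$ generated by $b_\alpha$, $b^+_\alpha$ and $U(\mathfrak{gl}_n)^{\otimes N}$. By a {\it complete set} we mean
\[
d=n-1+\tfrac12Nn(n+1)
\]
algebraically independent elements of $\mathcal A$ which commute with each other and with $H$, $N_\alpha$, $T^k$. This is the number required for Liouville integrability in the classical limit.

We also consider the {\it symmetric model}, in which each ensemble is restricted to its permutation symmetric states. In this case $R^k_{ij}=a^{k+}_ia^k_j$ with boson operators $a^k_i$, the algebra $\mathcal A$ is generated by all the bosons, and $d=n-1+Nn$.

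The integrability found in \cite{II} does not depend on the overall strength of the interaction. Accordingly, we call the model {\it integrable} if $H(\tau)=\tau H_0+V$, with an indeterminate $\tau$, has a complete set with coefficients in $\mathbb C(\tau)$. We shall see that it then has a complete set at every numerical value of $\tau$.

The {\it coupling graph} has the sources and the modes as vertices, and the transitions $(k,\alpha)$ with $g^k_\alpha\neq0$ as edges. In the next four sections we prove the following.

\medskip\noindent
{\bf Theorem 1.} {\it The model \eqref{H} is integrable if and only if each connected component of its coupling graph is of one of two types:
\begin{itemize}
\item[\rm(A)] each source of the component is coupled to each of its modes, all these couplings are equal, and $\Delta^k_\alpha=z_k-\chi_\alpha$ for some numbers $z_k$, $\chi_\alpha$ (isolated vertices are included here);
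\item[\rm(B)] the component has one mode, its couplings take two values $g$ and $2g$, and the ratio $\Delta^k_\alpha/g^k_\alpha$ is the same for all its transitions.
\end{itemize}}

\noindent
{\bf Theorem 2.} {\it Let all the couplings be nonzero. The symmetric model is integrable if and only if either {\rm(A)} holds, or one has $n=2$ or $N=1$, the couplings take two values $g$ and $2g$, and $\Delta^k_\alpha/g^k_\alpha$ is the same for all transitions.}

\medskip
In both theorems the conditions on the graph and on the couplings remain necessary if a complete set is required at only one value of $\tau$. In particular, {\it for $n\geq3$, nonzero couplings and any fixed $\Delta_k$, the Hamiltonian \eqref{HII} has a complete set if and only if all the couplings have the same modulus}. For $N\geq2$ this is true of the symmetric model as well.

\section{Leading terms of commuting operators}\label{sec:lead}

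We need to pass from quantum integrals to classical ones, and from generic parameters to special ones. Both steps follow from one counting argument, which is a form of Ziglin's lemma \cite{Zig}. The second step follows the construction of limit subalgebras in \cite{Shu}.

Let us give weight $1$ to the boson operators and weight $2$ to $R^k_{ij}$. The part of highest weight of an operator, with the variables treated as commuting, is its {\it symbol}. A commutator lowers the total weight by at least $2$, and its part of that weight is the Poisson bracket of the symbols. Hence commuting operators have symbols in involution.

{\it Let $\mathcal C$ be a subalgebra of $\mathcal A$, over any field of characteristic zero. Suppose that its elements of weight at most $m$ form a space of dimension at least $cm^r$ for all large $m$, with $c>0$. Then $\mathcal C$ contains $r$ elements with algebraically independent symbols.}

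Indeed, order the basis monomials of $\mathcal A$ by weight, and lexicographically within each weight. The leading exponents then add under multiplication. The dimension in question is the number of leading exponents of elements of $\mathcal C$ with weight at most $m$. A linear space of dimension $r'$ contains only $O(m^{r'})$ such exponents, so they span a space of dimension at least $r$. Take $r$ elements with linearly independent leading exponents. Different monomials in their symbols have different leading exponents, which proves the statement.

The hypothesis is satisfied by any algebra generated by $r$ commuting independent operators. In particular, a complete set can always be chosen with independent symbols.

{\it The classical limit.} Let the model be integrable. Clear the denominators in $\tau$, give $\tau$ weight $1$, and apply the same argument to the subalgebra of $\mathcal A[\tau]$ generated by the complete set and $\tau$. We get $d+1$ elements with independent leading exponents, and one of them may be taken to be $\tau$. The symbols of the other $d$ are independent over $\mathbb C(\tau)$. Being homogeneous, they stay independent at $\tau=1$. The symbol of $H(\tau)$ is $\tau H_0+V$. Thus the classical Hamiltonian \eqref{H} has $d$ independent polynomial integrals, in involution with each other and with $N_\alpha$, $T^k$.

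If a complete set is given at one numerical value of $\tau$ only, and $V\neq0$, the symbol of the Hamiltonian is $V$. The same conclusion then holds for the classical model with $H_0=0$. This will give the statement that follows Theorem~2.

{\it The limit in a parameter.} Let $H$ depend polynomially on $s$ and have a complete set over $\mathbb F(s)$, where $\mathbb F$ is a field of characteristic zero. Let $W_m$ be the span of the monomials of degree at most $m$ in this set. The elements of $W_m$ which are polynomial in $s$ form a saturated $\mathbb F[s]$-module. Hence their values at $s=0$ form a space $W^0_m$ of the same dimension $\binom{m+d}{d}$. The weights in $W^0_m$ are $O(m)$, and $W^0_mW^0_{m'}\subset W^0_{m+m'}$. The union of the $W^0_m$ is therefore a commutative algebra which satisfies our hypothesis with $r=d$ and commutes with $H|_{s=0}$, $N_\alpha$, $T^k$. So a complete set exists at $s=0$. Taking $s=\tau-\tau_0$, we see that an integrable model has a complete set at each $\tau=\tau_0$.

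\section{The models of Gaudin type}

Let the whole graph be of type (A), and normalise the coupling to $1$. The integrals in this case come from known constructions \cite{II,Sk1,FFT,Tal}. We have to check that there are enough of them for all $z_k$ and $\chi_\alpha$.

Suppose first that all the numbers $z_k$, $\chi_\alpha$ are different. Put
\begin{gather*}
L_{ij}(u)=\sum_{k=1}^N\frac{R^k_{ij}}{u-\tau z_k}+L^\infty_{ij}(u),\\
L^\infty_{\alpha\beta}=\tau\chi_\alpha\delta_{\alpha\beta},\qquad L^\infty_{\alpha n}=b_\alpha,\qquad L^\infty_{n\alpha}=b^+_\alpha,\qquad L^\infty_{nn}=u.
\end{gather*}
Each pole term and $L^\infty$ separately obey the relations
\[
(u-v)\big[L_{ij}(u),L_{i'j'}(v)\big]=\delta_{ij'}\big(L_{i'j}(u)-L_{i'j}(v)\big)-\delta_{i'j}\big(L_{ij'}(u)-L_{ij'}(v)\big),
\]
and hence so does $L$. By Talalaev's theorem \cite{Tal}, these relations imply that the coefficients of the column determinant
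\[
\operatorname{cdet}\big(\partial_u-L(u)\big)=\partial_u^n+Q_1(u)\partial_u^{n-1}+\dots+Q_n(u)
\]
satisfy $[Q_m(u),Q_{m'}(v)]=0$. No condition at infinity is needed for this. The Taylor coefficients of $-L$ at a regular point obey the relations of $t^{-1}\mathfrak{gl}_n[t^{-1}]$, and those of $Q_m$ are the images of the commuting Segal--Sugawara vectors of \cite[Theorem~3.1]{CM}.

The $Q_m$ commute with $T^k$, and also with $N_\alpha$, because $[N_\alpha,L_{ij}]=(\delta_{j\alpha}-\delta_{i\alpha})L_{ij}$. Expanding the determinant, one finds
\[
\sum_{i,j}L_{ij}L_{ji}=Q_1^2-2Q_2+(n-1)Q_1'.
\]
Half the sum of the residues of this operator at the points $\tau z_k$ is
\[
V+\tau\sum_k\Big(z_kR^k_{nn}+\sum_\alpha\chi_\alpha R^k_{\alpha\alpha}\Big).
\]
By \eqref{Hred}, it differs from $H(\tau)$ by a combination of $N_\alpha$ and $T^k$. So the $Q_m$ commute with $H(\tau)$.

Now put $u=\tau z_k+y/\tau$, and let $F_{kmj}$, $1\leq j\leq m\leq n$, be the coefficient of $y^{-j}$ in $\tau^{-m}Q_m$. It is a polynomial in $1/\tau$. As $\tau\to\infty$,
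\[
\tau^{-1}\big(\partial_u-L(u)\big)\to\partial_y-D_k-R^k/y,\qquad D_k=\operatorname{diag}(\chi_1,\dots,\chi_{n-1},z_k).
\]
Hence the symbol of $\lim F_{kmj}$ is, up to sign, the coefficient of $y^{-j}$ in the sum of the principal minors of order $m$ of $D_k+R^k/y$. For a matrix $D_k$ with distinct eigenvalues, these $n(n+1)/2$ functions of $R^k$ are independent by the theorem of Mishchenko and Fomenko \cite{MF}. The $N_\alpha$ add $n-1$ further independent functions, since they alone contain the field. A relation between the $F_{kmj}$ and $N_\alpha$ over $\mathbb C(\tau)$ would give a relation between their limits. So these operators form a complete set.

In the symmetric model we keep only $j=1$. The limits of $F_{k11},\dots,F_{kn1}$ span the same space as $R^k_{11},\dots,R^k_{nn}$, by the Vandermonde determinant. With the $N_\alpha$ we again have a complete set.

Finally, some of the $z_k$, $\chi_\alpha$ may coincide, as they do in \eqref{HII} for $n\geq3$. We then replace them by $z_k+sk$, $\chi_\alpha-s\alpha$ and take the limit $s\to0$ of Section~\ref{sec:lead} with $\mathbb F=\mathbb C(\tau)$. Thus all the models of type (A) are integrable.

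\section{Quantum integrable model with couplings $g$ and $2g$}

Let now $n=2$ and let (B) hold. Introduce the spins $\vec S^k$ by
\[
S^k_1+iS^k_2=R^k_{21},\qquad S^k_1-iS^k_2=R^k_{12},\qquad S^k_3=\tfrac12\big(R^k_{22}-R^k_{11}\big).
\]
Let $\vec A$ be the total spin of the sources with coupling $2g$, and $\vec B$ that of the sources with coupling $g$. Up to a combination of $N_1$ and $T^k$, the Hamiltonian $H(\tau)$ equals $gh$, where
\begin{gather}\label{h}
h=\vec w\cdot\big(2\vec A+\vec B\big),\qquad \vec w=\big(b+b^+,\;i(b-b^+),\;\eta\big),
\end{gather}
and $\eta$ is the common value of $\tau\Delta^k_1/g^k_1$. Write $\vec e=(0,0,1)$ and $[X,Y]_+=XY+YX$. We claim that $h$ commutes with
\begin{gather}\label{K}
K=\big[\vec e\cdot\vec B,\ \vec A\cdot\vec B\big]_+-\big(\vec e\cdot\vec A\big)\vec B^2-\tfrac14\big(\vec w\cdot\vec B\big)^2
\end{gather}
for any $\eta$ and in any representation. The classical limit of \eqref{h} is the system of \cite{MCL,Ver}, so the ratio $2$ itself is due to these authors. We have not found the quantum integral in the literature.

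The components of the three vectors obey
\[
\vec A\times\vec A=i\vec A,\qquad \vec B\times\vec B=i\vec B,\qquad \vec w\times\vec w=-2i\vec e,
\]
and components of different vectors commute. With $\dot X=i[h,X]$ this gives
\[
\dot{\vec A}=2\vec w\times\vec A,\qquad \dot{\vec B}=\vec w\times\vec B,\qquad \dot{\vec w}=2\vec e\times\big(2\vec A+\vec B\big).
\]
So $\vec B^2$ is conserved, and
\begin{gather*}
(\vec e\cdot\vec B)^{\textstyle\cdot}=(\vec e\times\vec w)\cdot\vec B,\qquad
(\vec e\cdot\vec A)^{\textstyle\cdot}=2(\vec e\times\vec w)\cdot\vec A,\qquad
(\vec A\cdot\vec B)^{\textstyle\cdot}=(\vec w\times\vec A)\cdot\vec B,\\
(\vec w\cdot\vec B)^{\textstyle\cdot}=4(\vec e\times\vec A)\cdot\vec B+2\vec e\cdot(\vec B\times\vec B)+(\vec w\times\vec w)\cdot\vec B=4(\vec e\times\vec A)\cdot\vec B.
\end{gather*}
In the last line the two terms produced by the ordering of operators cancel each other. Collecting these formulas, we obtain
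\[
\dot K=\sum_{i,j=1}^3\Big((\vec e\times\vec w)_iA_j+(\vec w\times\vec A)_ie_j+(\vec A\times\vec e)_iw_j-\delta_{ij}\,(\vec e\times\vec w)\cdot\vec A\Big)[B_i,B_j]_+.
\]
The expression in large brackets is linear in $\vec w$ and linear in $\vec A$, so it may be evaluated as for commuting vectors. It vanishes by Cramer's rule for the matrix with rows $\vec e$, $\vec w$, $\vec A$. Hence $[h,K]=0$.

Both $h$ and $K$ commute with $M=b^+b+A_3+B_3$, which rotates all three vectors about $\vec e$. If $\vec B$ is a spin $\frac12$, then $K=-\frac14M-\frac1{16}(2+\eta^2)$. So the new integral first appears when the weakly coupled group contains two atoms.

To complete the set, let $\ell$ be the number of spins. Take the squares of all the spins and, within each of the two groups, the squares of the successive partial sums. These $2\ell-2$ operators commute with each other and with $\vec A$, $\vec B$. Their symbols are independent, and they do not change when $\vec w$ varies or when the spins of the second group are rotated together by an angle $\varphi$. It remains to check that the Jacobian of the symbols of $M$, $h$, $K$ with respect to $w_1$, $w_2$, $\varphi$ does not vanish identically. For small $\vec B$, the $\varphi$-derivatives of $M$ and $h$ are $O(|\vec B|)$, and all three derivatives of $K$ are $O(|\vec B|^2)$. The Jacobian is therefore
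\[
(w_1A_2-w_2A_1)\,\frac{\partial K}{\partial\varphi}+O\big(|\vec B|^3\big).
\]
It is nonzero for a suitable axis of rotation, since $K$ is a quadratic form in $\vec B$ not proportional to $\vec B^2$. We have found $2\ell+1$ independent operators. For $\ell=N$ they form a complete set of the symmetric model. Together with the $T^k$, they form a complete set of the general model.

The same integral applies to {\it one symmetric ensemble with any number of levels}. For $N=1$ put
\[
S^\alpha_1+iS^\alpha_2=ib^+_\alpha a^+_\alpha,\qquad S^\alpha_1-iS^\alpha_2=ib_\alpha a_\alpha,\qquad S^\alpha_3=\tfrac12\big(b^+_\alpha b_\alpha+a^+_\alpha a_\alpha+1\big).
\]
These are $\ell=n-1$ commuting spins with independent symbols, and they commute with all $N_\beta$. Let the couplings be $g$ and $2g$, with $\Delta_\alpha/g_\alpha$ constant. Up to a combination of $N_\alpha$, $T$ and a constant, $H(\tau)=-igh$, where $b$ in \eqref{h} is replaced by $a_n$ and $\eta=-i\tau\Delta_\alpha/g_\alpha$. Moreover, $M=T+\frac12\sum_\alpha(N_\alpha+1)$. The above $2\ell+1=2n-1$ operators are thus a complete set, which proves sufficiency in Theorem~2.

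For Theorem~1 we must put the components together. A source in a component with $m-1$ modes interacts only through a subalgebra $\mathfrak{gl}_m\subset\mathfrak{gl}_n$. Add its remaining levels one at a time, and take the generators of the centres of $U(\mathfrak{gl}_j)$, $m<j\leq n$, for the resulting chain. They commute with each other, with $\mathfrak{gl}_m$ and with all $R^k_{ii}$. Their symbols are the coefficients of the characteristic polynomials of the corner submatrices of $R^k$. If a corner has simple spectrum, the characteristic polynomial of the next one can be made arbitrary by the choice of the new row and column. Hence these $\frac12n(n+1)-\frac12m(m+1)$ symbols are independent over the functions of the $m\times m$ corner.

Join these operators, for all the sources, to the complete sets of the components. For an isolated mode or source the latter set is $b^+_\alpha b_\alpha$ or $R^k_{nn}$. The operators $H(\tau)$, $N_\alpha$, $T^k$ differ from sums of those of the components only by the $R^k_{\beta\beta}$ of uncoupled levels. We thus obtain a complete set, which proves sufficiency in Theorem~1.

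\section{Absence of other integrable models}

By Section~\ref{sec:lead}, it is enough to study classical polynomial integrals. We start with the symmetric model, allowing zero couplings. Its phase space is $\mathbb C^{2d}$, with canonical pairs $(x,\bar x)=(b_\alpha,\bar b_\alpha)$, $(a^k_i,\bar a^k_i)$. Here $\bar x$ is an independent variable, the symbol of $x^+$. In complex time the equations of motion are $\dot x=\partial H/\partial\bar x$, $\dot{\bar x}=-\partial H/\partial x$.

We use the theorem of Morales-Ruiz and Ramis \cite{MR,Mor} in the following form. {\it Let a polynomial Hamiltonian on $\mathbb C^{2d}$ have $d$ independent rational integrals in involution, and let a nonconstant solution be given by rational functions of $t$. Then the identity component of the differential Galois group over $\mathbb C(t)$ of the equations linearised along this solution is abelian.} Irregular singular points are allowed, as the integrals are rational. The conclusion passes to any closed subsystem of the linearised equations, since its group is a quotient of the whole group.

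Choose a transition $(k,\alpha)$, normalise $g^k_\alpha=1$ and write $\Delta=\Delta^k_\alpha$. Let $\lambda$, $\mu$, $\nu$ satisfy
\begin{gather}\label{conic}
\lambda+\mu-\nu=\Delta/2,\qquad \lambda\mu=\nu(\lambda+\mu).
\end{gather}
This means that $\lambda$, $\mu$, $-\nu$ are the three roots of an equation $x^3-\frac12\Delta x^2=\mathrm{const}$. So any one of them can be given any complex value. Choose also $l\neq k$ and $\beta\neq\alpha$. Adding multiples of $N_\alpha$, $T^k$, $T^l$ to $H$ changes neither the integrals nor the detunings, and allows us to assume
\[
\omega_\alpha=\nu-\mu,\qquad \varepsilon^k_\alpha=\nu-\lambda,\qquad \varepsilon^k_n=\lambda+\mu,\qquad \varepsilon^l_\beta=0.
\]
Then, for any constant $\kappa$, there is a solution
\begin{gather}\label{sol}
\begin{aligned}
b_\alpha&=t^{-1}+\lambda,\quad & a^k_\alpha&=t^{-1}+\mu,\quad & a^k_n&=-t^{-1}-\nu,\quad & a^l_\beta&=\kappa,\\
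\bar b_\alpha&=t^{-1}-\lambda, & \bar a^k_\alpha&=t^{-1}-\mu, & \bar a^k_n&=t^{-1}-\nu, & \bar a^l_\beta&=\kappa,
\end{aligned}
\end{gather}
with all other variables zero. Indeed, the terms of $V$ belonging to other transitions are at least quadratic in the vanishing variables. What is left is
\[
\dot b_\alpha=\omega_\alpha b_\alpha+\bar a^k_\alpha a^k_n,\qquad
\dot a^k_\alpha=\varepsilon^k_\alpha a^k_\alpha+\bar b_\alpha a^k_n,\qquad
\dot a^k_n=\varepsilon^k_na^k_n+b_\alpha a^k_\alpha
\]
and the three equations for the barred variables. On substitution the singular terms cancel, and each constant term vanishes by the second equation of \eqref{conic}. The solution describes one active transition, while a second source rests in another level.

Put $p=g^k_\beta$, $q=g^l_\alpha$ and $\rho=\kappa g^l_\beta$. The variations of the four variables $(-\bar a^k_\beta,\ b_\beta,\ a^l_n,\ a^l_\alpha)$ along \eqref{sol} form a vector $\Psi$ obeying the closed system
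\begin{gather}\label{VE}
\dot\Psi=\Big(C+\frac\Gamma t\Big)\Psi,\qquad
C=\begin{pmatrix}c_1&-p\nu&0&0\\ p\nu&c_2&\rho&0\\ 0&\rho&c_3&q\lambda\\ 0&0&-q\lambda&c_4\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0&p&0&0\\ p&0&0&0\\ 0&0&0&q\\ 0&0&q&0\end{pmatrix},
\end{gather}
where $(c_1,c_2,c_3,c_4)=(-\varepsilon^k_\beta,\ \omega_\beta,\ \varepsilon^l_n,\ \varepsilon^l_\alpha)$. In terms of the detunings,
\begin{gather}\label{cdiff}
c_2-c_1=\nu+\tfrac12\Delta-\Delta^k_\beta,\qquad c_3-c_4=\lambda-\tfrac12\Delta+\Delta^l_\alpha,\qquad c_3-c_2=\Delta^l_\beta,
\end{gather}
and therefore
\begin{gather}\label{D}
c_1-c_4=\lambda-\nu-D,\qquad D=\Delta^k_\alpha-\Delta^k_\beta-\Delta^l_\alpha+\Delta^l_\beta.
\end{gather}
At $\kappa=0$ the system splits into two blocks of size $2$. The upper block does not involve the source $l$, and the lower one does not involve the mode $\beta$. So they are also available for $N=1$ and for $n=2$, respectively.

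The following fact holds for \eqref{VE} and, at $\kappa=0$, for each of the two blocks. {\it If $C$ has distinct eigenvalues and the identity component $G^\circ$ of the Galois group is abelian, then all the solutions are single-valued.}

To prove it, take $\Theta=\operatorname{diag}(-1,1,1,-1)$, or its corresponding block. The matrix $\Theta C$ is symmetric and $\Theta\Gamma$ is antisymmetric. If $Cv=\gamma v$, then $v^T\Theta$ is the left eigenvector for $\gamma$, and $v^T\Theta\Gamma v=0$. Thus $\Gamma$ has zero diagonal in the eigenbasis of $C$. The formal fundamental solution at $t=\infty$ is therefore a power series in $1/t$ times $\operatorname{diag}(e^{\gamma_jt})$, and the formal monodromy is the identity.

By the theorem of Ramis \cite[Chapter~8]{vdPS}, the Galois group contains the Stokes matrices and the exponential torus. This torus consists of the matrices $\operatorname{diag}(\xi(\gamma_j))$, where $\xi$ is any character of the additive group generated by the $\gamma_j$. The torus is connected and the Stokes matrices are unipotent, so all of them lie in $G^\circ$ and commute. Conjugation by the torus multiplies the entry $(i,j)$ of a matrix by $\xi(\gamma_i-\gamma_j)$, which is not identically $1$ for $i\neq j$. Hence the Stokes matrices are diagonal, and so equal to the identity. The monodromy is conjugate to the product of the Stokes matrices and the formal monodromy \cite[Chapter~8]{vdPS}, so it is trivial, as claimed.

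The exponents at the regular singular point $t=0$ are $\pm p$ and $\pm q$. In the single-valued case they are integers, and every solution is a Laurent series $\sum_j\psi_jt^j$ with a finite principal part, where
\begin{gather}\label{rec}
(j-\Gamma)\psi_j=C\psi_{j-1}.
\end{gather}
This leads to two conditions on an integrable symmetric model.

\medskip
(i) {\it If two transitions with a common source or a common mode have couplings $g>g'>0$ and detunings $\Delta$, $\Delta'$, then $g=2g'$ and $\Delta=2\Delta'$.}

\medskip
Take the stronger transition as $(k,\alpha)$ and put $\kappa=0$. For a common mode, $0<q<1$ is not an integer. So the lower block of $C$ must have a double eigenvalue for every $\lambda$. By \eqref{cdiff},
\[
\big(\lambda-\tfrac12\Delta+\Delta^l_\alpha\big)^2-4q^2\lambda^2=0
\]
identically, which gives $q=\frac12$ and $\Delta^l_\alpha=\frac12\Delta$. For a common source, the upper block gives in the same way $(\nu+\frac12\Delta-\Delta^k_\beta)^2=4p^2\nu^2$ for all $\nu$. Then $p=\frac12$ and $\Delta^k_\beta=\frac12\Delta$.

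\medskip
(ii) {\it Let $k\neq l$, $\alpha\neq\beta$, $g^k_\alpha>0$ and $g^l_\beta>0$. Then $p=g^k_\beta/g^k_\alpha$ and $q=g^l_\alpha/g^k_\alpha$ are integers, and $(p,q)\neq(1,0)$. If $p=q=1$, then $D=0$.}

\medskip
Here $\rho$ is a free parameter. Since $\lambda-\nu=\frac12\Delta-\mu$, by \eqref{D} we can choose $\mu$ so that $c_1\neq c_4$. The characteristic polynomial of $C$ equals its value at $\rho=0$ minus $\rho^2(x-c_1)(x-c_4)$. As $\rho\to\infty$, two roots tend to $c_1$ and $c_4$, and the other two behave as $\pm\rho$. Fix a large $\rho$. The eigenvalues are then distinct, all solutions are single-valued, and $p$, $q$ are integers. The ratio $\frac12$ allowed by (i) is thus excluded by the presence of the second source.

In both remaining cases the lowest exponent is $-1$. By \eqref{rec}, the solutions with $\psi_{-1}=0$ form a space of dimension at most the number of nonnegative exponents. So every vector of $\ker(\Gamma+1)$ occurs as $\psi_{-1}$.

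For $(p,q)=(1,0)$ take $\psi_{-1}=(-1,1,0,0)^T$. The third component of \eqref{rec} at $j=0$ reads $0=\rho$, a contradiction.

For $p=q=1$ use the vectors $(\pm1,1,0,0)^T$ and $(0,0,1,\pm1)^T$ as bases of the eigenspaces $\Gamma=\pm1$. The blocks of $C$ in these bases are $C^{++}=C^{--}=X$ and $C^{+-}=Y$, with
\[
X=\frac12\begin{pmatrix}c_1+c_2&\rho\\ \rho&c_3+c_4\end{pmatrix},\qquad
Y=\frac12\begin{pmatrix}c_2-c_1-2\nu&\rho\\ \rho&c_3-c_4-2\lambda\end{pmatrix}.
\]
If $\psi_{-1}$ has the components $(0,v)$, then \eqref{rec} gives $\psi_0=(-Yv,Xv)$. The equation for $\psi_1$ is solvable only if $(YX-XY)v=0$, and $v$ is arbitrary. So $X$ commutes with $X-Y=\operatorname{diag}(c_1+\nu,\ c_4+\lambda)$. As $\rho\neq0$, this means $c_1+\nu=c_4+\lambda$, which by \eqref{D} is $D=0$. This proves (ii).

\medskip
Let us now derive Theorem~2. Suppose $N\geq2$ and $n\geq3$, and let $(k,\alpha)$ have the largest coupling. For any $l\neq k$ and $\beta\neq\alpha$, the integers $p$ and $q$ of (ii) lie in $(0,1]$, so they equal $1$. In particular, $(l,\alpha)$ also has the largest coupling, and the same argument applies to it. Hence all the couplings are equal. Then $D=0$ for all $k$, $l$, $\alpha$, $\beta$, which means $\Delta^k_\alpha=z_k-\chi_\alpha$.

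Suppose that $N=1$ or $n=2$. If the couplings are equal, (A) holds with any detunings. Otherwise (i), applied to each strongest and each weaker transition, shows that the couplings are $g$ and $2g$ and that the detunings are proportional to them. Theorem~2 is proved.

To obtain Theorem~1, we reduce the general model to a symmetric one. Substitute
\[
R^k_{ij}=\sum_{m=1}^n\bar a^{km}_ia^{km}_j.
\]
This Poisson map is onto, and it turns $H$ into the symmetric model in which each source is repeated $n$ times. The $d$ classical integrals stay independent and in involution. The matrices $\tilde R^k_{mm'}=\sum_i\bar a^{km}_ia^{km'}_i$ Poisson commute with all $R^k_{ij}$. Add the coefficients of the characteristic polynomials of their corners of sizes $1,\dots,n-1$. These are in involution with each other and with the diagonal entries $\tilde R^k_{mm}$, which are the $T$'s of the copies.

The group $GL_n$ acting on the index $m$ fixes $R^k$ and conjugates $\tilde R^k$. The coefficients for all corners of sizes $1,\dots,n$ are independent, as shown in the previous section. So the added functions are independent along a generic orbit of this group. We have in all $d+\frac12Nn(n-1)=n-1+Nn^2$ independent integrals, as many as the repeated model needs. Therefore (i) and (ii) hold for the repeated model.

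Apply (ii) first to a source $k$ and a copy $l$ of it. Let $\alpha$ be its strongest transition and $\beta$ any other mode coupled to it. Then $p=1$, so all the nonzero couplings of one source are equal.

Next, let $(k,\alpha)$, $(k,\beta)$, $(l,\beta)$ be edges of the graph. Then $p=1$, and (ii) forbids $q=0$, so $(l,\alpha)$ is an edge too. Thus a shortest path from a source to a mode cannot have three or more edges. This means that within a component every source is coupled to every mode.

A component with one source is now of type (A). A component with one mode is of type (A) or (B), by (i). A component with at least two sources and two modes is of type (A), by the argument used for Theorem~2. This completes the proof of Theorem~1.

\section{Conclusions}

We have listed all the integrable cases of the model of $N$ sources and $n-1$ modes. For $n\geq3$ and nonzero couplings, the condition of \cite{II} cannot be weakened, and the only freedom in the detunings is $\Delta^k_\alpha=z_k-\chi_\alpha$. Unequal couplings are possible only in the ratio $2$, with detunings in the same ratio. This happens for any number of sources sharing one mode, and also for the symmetric states of one ensemble with any number of levels. In both cases the additional integral is \eqref{K}. For generic couplings the model of \cite{Tang,WPC} has no complete set valid for arbitrary spins, which is compatible with its solvability for two excitations.

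The theorems concern integrals valid for ensembles of every size, and do not exclude operators special to one representation or one excitation number. The conditions on the detunings, unlike those on the couplings, were proved necessary only when the overall strength of the interaction is free to vary. We have also not diagonalised the model \eqref{h}. Finding a Lax matrix and a Bethe ansatz for it is the natural next problem.

\end{document}
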